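# A short proof of the lack of selection for the transport equation over a dense set of vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Pitcho's theorem that, for a set of bounded vector fields dense in $L^p((0,2);W^{s,p}_{loc}(\mathbb R^2;\mathbb R^2))$, smoothing the vector field does not select a solution of the continuity equation. The proof uses only smooth flows, one identity for plane waves, and the Arzelà–Ascoli theorem. It covers all $1\le p<\infty$ and $0\le s<1$, without the restriction $p<1/s$.

## 1. Introduction

This note concerns the initial value problem

$$\begin{cases}\partial_t\rho+\operatorname{div}_x(\boldsymbol b\rho)=0,\\ \rho(0,\cdot)=\bar\rho,\end{cases}\tag{IVP}$$

on $[0,2]\times\mathbb R^2$, where the vector field $\boldsymbol b$ and the datum $\bar\rho$ are bounded.

**Definition 1.1.** A *bounded weak solution* of (IVP) along $\boldsymbol b$ is a function $\rho\in C([0,2];w^*\text{-}L^\infty(\mathbb R^2))$ with $\rho(0,\cdot)=\bar\rho$ which satisfies the equation in distributions on $(0,2)\times\mathbb R^2$. Convergence $\rho^q\to\rho$ in this space means that

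$$\sup_{t\in[0,2]}\Big|\int_{\mathbb R^2}(\rho^q-\rho)(t,x)\,\phi(x)\,dx\Big|\to0\qquad\text{for every }\phi\in L^1(\mathbb R^2).$$

A *regularisation* of $\boldsymbol b$ is a uniformly bounded sequence of smooth vector fields converging to $\boldsymbol b$ in $L^1_{loc}$.

For divergence-free fields of Sobolev or $BV$ regularity, bounded weak solutions are unique by the theorems of DiPerna and Lions [9] and Ambrosio [1]. Depauw [8] showed that uniqueness can fail for rougher fields. One may then ask whether all regularisations of $\boldsymbol b$ at least lead to the same solution.

Ciampa, Crippa and Spirito [4] gave an unbounded counterexample, and De Lellis and Giri [7] a bounded one. Colombo, Crippa and Sorella [6] found Hölder continuous fields for which convolution, or vanishing diffusivity, fails to select a solution. Galeati, Giovagnini and Sorella [12] refined that construction to obtain a dense set of fields without selection in the zero-noise limit. Cianfrocca and Modena [5] proved density results for non-uniqueness along Sobolev fields.

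Pitcho [15] proved that the phenomenon of [7] occurs on a dense set of vector fields, which moreover has the following property.

**Definition 1.2.** A set $D\subset L^\infty([0,2];L^\infty(\mathbb R^2;\mathbb R^2))$ is *not bounded at any time in* $[0,2]$ if, given $\gamma>0$, some $\boldsymbol b\in D$ satisfies $\|\boldsymbol b\|_{L^\infty(I;L^\infty_x)}\ge\gamma$ for all intervals $I\subset[0,2]$ of positive length.

Our purpose is to give a short proof of his result [15, Theorem 1.3], in the following form.

**Theorem 1.3.** *There is a set $D\subset L^\infty([0,2];L^\infty(\mathbb R^2;\mathbb R^2))$ with the following properties.*

1. *$D$ is dense in $L^p((0,2);W^{s,p}_{loc}(\mathbb R^2;\mathbb R^2))$ for all $1\le p<\infty$ and $0\le s<1$, and is not bounded at any time in $[0,2]$.*
2. *Each $\boldsymbol b\in D$ admits a bounded datum $\bar\rho$, two distinct bounded weak solutions $\rho,\tilde\rho$ of (IVP), and two regularisations $(\boldsymbol b^q)$, $(\tilde{\boldsymbol b}^q)$, such that the unique solutions along $\boldsymbol b^q$ and $\tilde{\boldsymbol b}^q$ with datum $\bar\rho$ converge in $C([0,2];w^*\text{-}L^\infty(\mathbb R^2))$ to $\rho$ and $\tilde\rho$ respectively.*

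In [15] it is assumed that $p<1/s$, and the datum depends on $\boldsymbol b$. Remark 5.2 shows that a single smooth datum works for our whole set $D$.

### 1.1. Outline of ideas

We keep two ideas from earlier work. From [7] we take the scheme of running a flow up to time $1$, reversing it, and truncating near time $1$ either symmetrically or asymmetrically. From [15] we take formula (4.1), which carries a small field along the flow of an arbitrary smooth one (see also [5, Section 2]).

In [7,15] the small field is discontinuous and rearranges chessboards. Its truncations are still rough, so they must be mollified, and a diagonal argument is needed. In [15] this step rests on the theorem of Bianchini and Bonicatto [3] on nearly incompressible $BV$ fields, together with several lemmas verifying its hypotheses and identifying the flows. The fields of [6,12] are smooth away from one time, but require following approximate chessboards through a hierarchy of scales. Two observations let us avoid both routes.

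First, there is no need to prove perfect mixing or to identify the limiting solutions. Let $\zeta_q$ be the density after $q$ area-preserving steps. Perform $m$ steps, and then the inverse of the first $k$. The inner product of the result with the datum is $\langle\zeta_m,\zeta_k\rangle$. So the choices $(m,k)=(q,q)$ and $(q+1,q)$ stay apart as soon as $\|\zeta_{q+1}-\zeta_q\|_{L^2}$ stays away from zero.

Second, this lower bound needs only one shear per step. A small shear whose profile is the fractional part turns a plane wave into a plane wave of twice the frequency, which is orthogonal to the first. Smoothing the profile spoils this identity only on a small set. The time truncations are then already smooth, and serve as the regularisations.

Alternating shears are a standard way to create small scales [6,10,11]. Their effect on Fourier modes is studied in [14], and pairs of shears that double the frequency of a profile appear in [13]. Smoothing discontinuous shears at the cost of a small exceptional set is done in [6,12], and time steps of polynomial length are used in [11,12]. No result of these papers is needed below.

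### 1.2. Plan of the paper

Section 2 recalls two classical facts. Section 3 constructs the shears. Section 4 defines $D$ and proves part 1 of the theorem, and Section 5 proves part 2.

## 2. Preliminaries

Let $\mathcal V$ be the space of smooth vector fields on $[0,2]\times\mathbb R^2$ which are bounded together with each of their derivatives. By cut-off and mollification, $\mathcal V$ is dense in $L^p((0,2);W^{s,p}_{loc})$ for $1\le p<\infty$ and $0\le s<1$.

A field in $\mathcal V$ has a flow of diffeomorphisms $X_t$ with $X_0=\mathrm{id}$. By Grönwall's inequality, each derivative of positive order of $X_t(x)$ and of $X_t^{-1}(x)$ is bounded on $[0,2]\times\mathbb R^2$. By the method of characteristics (see [2]), the unique bounded weak solution of (IVP) along this field is

$$\rho(t,\cdot)=(\bar\rho\circ X_t^{-1})\,\det D_x(X_t^{-1}).\tag{2.1}$$

We also use the usual compactness argument.

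**Lemma 2.1.** *Let $(\boldsymbol b^q)$ be a regularisation of $\boldsymbol b$, and let $\rho^q$ be bounded weak solutions along $\boldsymbol b^q$ with datum $\bar\rho$. If $|\rho^q|\le M$ for all $q$, then a subsequence converges in $C([0,2];w^*\text{-}L^\infty(\mathbb R^2))$ to a bounded weak solution along $\boldsymbol b$ with datum $\bar\rho$.*

**Proof.** The closed ball of radius $M$ in $L^\infty(\mathbb R^2)$ is weak-$*$ compact, and is metrised by testing against a sequence $\phi_j\in C_c^\infty$ dense in $L^1$. By the equation, $t\mapsto\int\rho^q(t,x)\phi_j(x)\,dx$ is Lipschitz with constant at most $M\sup_q\|\boldsymbol b^q\|_{L^\infty}\|\nabla\phi_j\|_{L^1}$. The Arzelà–Ascoli theorem gives a convergent subsequence. The equation passes to the limit because $\boldsymbol b^q\to\boldsymbol b$ strongly in $L^1_{loc}$. ∎

## 3. Unperturbed vector fields

We identify $\mathbb Z^2$-periodic functions with functions on $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, and write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mathbb T^2)$. Indices of coordinates and of the standard basis vectors are read modulo $2$, so that $x_{n+2}=x_n$ and $e_{n+2}=e_n$.

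### 3.1. The shears

For $n\ge2$, multiply the fractional part by a cut-off to obtain a smooth $1$-periodic function $g_n:\mathbb R\to[0,1]$ with

$$g_n(r)=r\quad\text{for }n^{-2}\le r\le1-n^{-2},\qquad |g_n'|\le Cn^2,$$

where $C$ is an absolute constant. Set

$$\boldsymbol v_n(x):=-2^{-n-1}g_n(3\cdot2^nx_n)\,e_{n+1},\qquad S_n(x):=x+\boldsymbol v_n(x).$$

The field $\boldsymbol v_n$ depends only on $x_n$ and points in the other coordinate direction. So it is divergence-free, and its flow is $x+t\boldsymbol v_n(x)$. In particular, $S_n$ is an area-preserving diffeomorphism of $\mathbb R^2$ and of $\mathbb T^2$. Also

$$|\boldsymbol v_n|\le2^{-n},\qquad|D_x\boldsymbol v_n|\le Cn^2.\tag{3.1}$$

Consider the plane waves

$$f_n:=\cos(2\pi\theta_n),\qquad\theta_n(x):=2^nx_n+2^{n+1}x_{n+1}.$$

Their frequency vectors are non-zero and have different lengths. Hence the $f_n$ are orthogonal with $\|f_n\|^2=1/2$, and $\|f_{n+1}-f_n\|=1$.

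From now on $\lambda\ge129$ is an integer, the index of the first shear that we use. Put

$$\Phi_\lambda:=\mathrm{id},\qquad\Phi_{q+1}:=S_q\circ\Phi_q\quad(q\ge\lambda).$$

**Lemma 3.1.** *Let $\bar\rho=f_\lambda$ and $\zeta_q:=\bar\rho\circ\Phi_q^{-1}$. Then $\|\zeta_{q+1}-\zeta_q\|\ge1/2$ for every $q\ge\lambda$.*

**Proof.** Write $r=3\cdot2^nx_n$. Since $\theta_{n+1}(x)=2^{n+1}x_{n+1}+2^{n+2}x_n=\theta_n(x)+r$, we have

$$\theta_{n+1}(S_n(x))=\theta_n(x)+r-g_n(r).$$

The number $r-g_n(r)$ is an integer unless $\operatorname{dist}(r,\mathbb Z)<n^{-2}$. Therefore $f_{n+1}\circ S_n=f_n$ outside a set $E_n\subset\mathbb T^2$ of measure $2n^{-2}$.

By induction, $f_q\circ\Phi_q=f_\lambda$ for all $q\ge\lambda$ outside $\bigcup_{n\ge\lambda}\Phi_n^{-1}(E_n)$. This set has measure at most $\sum_{n\ge\lambda}2n^{-2}\le2/(\lambda-1)\le1/64$. As $|f_n|\le1$ and $\Phi_q$ preserves area,

$$\|f_q-\zeta_q\|=\|f_q\circ\Phi_q-f_\lambda\|\le2\cdot\tfrac18=\tfrac14.$$

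The claim follows from $\|f_{q+1}-f_q\|=1$ and the triangle inequality. ∎

### 3.2. Time reversal and truncations

Let $I_n:=(1-\frac1n,1-\frac1{n+1})$, and choose $\eta_n\in C_c^\infty(I_n)$ with $\int\eta_n=1$ and $|\eta_n|\le Cn^2$. For $m,k\in\{\lambda,\lambda+1,\dots\}\cup\{\infty\}$ define

$$\boldsymbol u_\lambda^{m,k}(t,x):=\sum_{\lambda\le n<m}\eta_n(t)\,\boldsymbol v_n(x)-\sum_{\lambda\le n<k}\eta_n(2-t)\,\boldsymbol v_n(x).$$

At each time at most one term is non-zero.

For finite $m,k$, this field belongs to $\mathcal V$ and is divergence-free, so its flow $Y_t^{m,k}$ has Jacobian $1$. The flow applies $S_\lambda,\dots,S_{m-1}$ in turn before time $1$, and $S_{k-1}^{-1},\dots,S_\lambda^{-1}$ in turn afterwards. Thus

$$Y_2^{m,k}=\Phi_k^{-1}\circ\Phi_m.\tag{3.2}$$

## 4. Perturbed vector fields

Let $\boldsymbol w\in\mathcal V$ have flow $X_t$. Following [15], set

$$\boldsymbol b_{\lambda,\boldsymbol w}^{m,k}(t,\cdot):=\boldsymbol w(t,\cdot)+\big(D_xX_t\;\boldsymbol u_\lambda^{m,k}(t,\cdot)\big)\circ X_t^{-1}.\tag{4.1}$$

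Write $\boldsymbol b_{\lambda,\boldsymbol w}:=\boldsymbol b_{\lambda,\boldsymbol w}^{\infty,\infty}$, and define

$$D:=\{\boldsymbol b_{\lambda,\boldsymbol w}\ :\ \lambda\ge129,\ \boldsymbol w\in\mathcal V\}.$$

The difference $\boldsymbol h:=\boldsymbol b_{\lambda,\boldsymbol w}-\boldsymbol w$ vanishes unless $t\in I_n\cup(2-I_n)$ for some $n\ge\lambda$. At such a time, (3.1) and the bounds on $\eta_n$ and on the derivatives of $X_t^{\pm1}$ give

$$|\boldsymbol h(t,\cdot)|\le C_{\boldsymbol w}\,n^22^{-n},\qquad|D_x\boldsymbol h(t,\cdot)|\le C_{\boldsymbol w}\,n^4,\tag{4.2}$$

with $C_{\boldsymbol w}$ depending only on $\boldsymbol w$. In particular every element of $D$ is bounded.

**Proof of Theorem 1.3, part 1.** Fix $\alpha\in(s,1)$. For $t\in I_n\cup(2-I_n)$, (4.2) gives

$$|\boldsymbol h(t,x)-\boldsymbol h(t,y)|\le2C_{\boldsymbol w}n^4\min\{2^{-n},|x-y|\}\le2C_{\boldsymbol w}n^42^{-(1-\alpha)n}|x-y|^\alpha.$$

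Hence

$$\sup_{t\in[0,2]}\|(\boldsymbol b_{\lambda,\boldsymbol w}-\boldsymbol w)(t,\cdot)\|_{C^\alpha(\mathbb R^2)}\le3C_{\boldsymbol w}\sup_{n\ge\lambda}n^42^{-(1-\alpha)n}\longrightarrow0\quad\text{as }\lambda\to\infty.\tag{4.3}$$

On any ball $B$, the space $C^\alpha(B)$ embeds in $W^{s,p}(B)$, because $|x-y|^{(\alpha-s)p-2}$ is integrable on $B\times B$. So $\boldsymbol b_{\lambda,\boldsymbol w}\to\boldsymbol w$ in $L^p((0,2);W^{s,p}_{loc})$. Since $\mathcal V$ is dense, so is $D$.

Given $\gamma>0$, take $\boldsymbol w\equiv(\gamma+1)e_1$. By (4.3), for large $\lambda$ we have $|\boldsymbol b_{\lambda,\boldsymbol w}|\ge\gamma$ on all of $[0,2]\times\mathbb R^2$. Thus $D$ is not bounded at any time. ∎

## 5. Regularised vector fields

**Proof of Theorem 1.3, part 2.** Let $\boldsymbol b=\boldsymbol b_{\lambda,\boldsymbol w}\in D$, and let $\bar\rho$ and $\zeta_q$ be as in Lemma 3.1.

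**Step 1** (The two regularisations). For $q\ge\lambda$ set

$$\boldsymbol b^q:=\boldsymbol b_{\lambda,\boldsymbol w}^{q,q},\qquad\tilde{\boldsymbol b}^q:=\boldsymbol b_{\lambda,\boldsymbol w}^{q+1,q}.$$

These fields belong to $\mathcal V$. By (4.2), they differ from $\boldsymbol b$ by at most $C_{\boldsymbol w}\sup_{n\ge q}n^22^{-n}$ at every point. So both sequences are regularisations of $\boldsymbol b$.

For finite $m,k$ and $Y_t=Y_t^{m,k}$, the chain rule gives

$$\frac d{dt}X_t(Y_t)=\boldsymbol w(t,X_t(Y_t))+D_xX_t(Y_t)\,\boldsymbol u_\lambda^{m,k}(t,Y_t)=\boldsymbol b_{\lambda,\boldsymbol w}^{m,k}(t,X_t(Y_t)).$$

Thus the flow of $\boldsymbol b_{\lambda,\boldsymbol w}^{m,k}$ is $X_t\circ Y_t$. Since $Y_t$ has Jacobian $1$, (2.1) shows that the unique solution along this field with datum $\bar\rho$ is

$$\rho^{m,k}(t,\cdot)=(\bar\rho\circ Y_t^{-1}\circ X_t^{-1})\,\det D_x(X_t^{-1}).\tag{5.1}$$

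This is bounded independently of $m$ and $k$. Apply Lemma 2.1 twice. Along a common subsequence, $\rho^{q,q}\to\rho$ and $\rho^{q+1,q}\to\tilde\rho$ in $C([0,2];w^*\text{-}L^\infty(\mathbb R^2))$, where $\rho$ and $\tilde\rho$ are bounded weak solutions along $\boldsymbol b$ with datum $\bar\rho$. We restrict both regularisations to this subsequence.

**Step 2** (The limits are distinct). Let $\phi:=(\mathbb 1_{[0,1]^2}\,\bar\rho)\circ X_2^{-1}\in L^1(\mathbb R^2)$. By (5.1), the change of variables $x=X_2(y)$, and (3.2),

$$\int_{\mathbb R^2}\rho^{m,k}(2,x)\,\phi(x)\,dx=\langle\bar\rho\circ\Phi_m^{-1}\circ\Phi_k,\bar\rho\rangle=\langle\zeta_m,\zeta_k\rangle.$$

The last equality holds because $\Phi_k$ preserves area on $\mathbb T^2$. Since $\|\zeta_{q+1}\|=\|\zeta_q\|$, it follows that

$$\int_{\mathbb R^2}(\rho^{q,q}-\rho^{q+1,q})(2,x)\,\phi(x)\,dx=\|\zeta_q\|^2-\langle\zeta_{q+1},\zeta_q\rangle=\tfrac12\|\zeta_{q+1}-\zeta_q\|^2.\tag{5.2}$$

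By Lemma 3.1 the right-hand side is at least $1/8$. Passing to the limit gives $\rho(2,\cdot)\ne\tilde\rho(2,\cdot)$. ∎

**Remark 5.1.** If $\boldsymbol w$ is divergence-free, then $X_t\circ Y_t$ preserves area. So both regularisations are divergence-free, and so is their uniform limit $\boldsymbol b_{\lambda,\boldsymbol w}$.

**Remark 5.2.** One datum can be used for all of $D$. For each $\lambda$, let $N_\lambda$ be the set of $\bar\rho\in C^\infty(\mathbb T^2)$ such that $\|\bar\rho\circ\Phi_{q+1}^{-1}-\bar\rho\circ\Phi_q^{-1}\|\to0$. This linear subspace does not depend on $\boldsymbol w$. It is closed because the compositions are $L^2$ isometries, and it is proper by Lemma 3.1. By Baire's theorem, the complement of $\bigcup_\lambda N_\lambda$ is residual in $C^\infty(\mathbb T^2)$. For $\bar\rho$ in this complement, the proof above applies to every $\boldsymbol b\in D$, once we first pass to a subsequence along which the right-hand side of (5.2) stays away from zero.
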